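# COMBINATORIAL DIFFERENTIAL FORMS OF HIGHER ORDER

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

The Alexander-Spanier cohomology of a space is defined by functions on tuples of nearby points, in the limit where the points approach one another. On a closed Riemannian manifold no limit is needed, since any sufficiently small fixed scale gives the right answer [9]. On a relative scheme $X/S$ the role of the scale is played by the order $k$ to which two points are infinitesimally close, and one may ask which orders give de Rham cohomology.

The two extreme orders are well understood. For $k=\infty$ and $X/S$ smooth, one obtains the Čech-Alexander complex. Grothendieck [8] compared it with the de Rham complex in characteristic zero, and Berthelot [4] did so in positive characteristic by means of divided powers. For $k=1$ one obtains the combinatorial forms of A. Kock [11], whose scheme-theoretic theory is due to L. Breen and W. Messing [5]. They consider the scheme $\Delta^{(n)}_{X/S}$ of $(n+1)$-tuples of pairwise first order neighbors, and a closed subscheme $\Delta^n_{X/S}$ which differs from it only when 2 is not invertible. Functions on these schemes which vanish on degenerate tuples are called weak and strong combinatorial forms. The main results of [5], theorems 1.11 and 1.16, identify them with the sections of the anti-symmetric and of the exterior powers of $\Omega^1_{X/S}$.

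This first order theory was extended to logarithmic schemes by D. Schepler [13], who also observed that divided powers remove the difficulty at the prime 2. There are versions for $C^\infty$-rings [14] and for simplicial manifolds [6]. For $1<k<\infty$, F. Bár [3] has studied the tuples lying in the $k$th neighborhood of the small diagonal of $X^{n+1}$. These do not answer our question, since by the filtered Poincaré lemma they only detect the truncation $\Omega^{\le k}_{X/S}$. We know of no earlier computation of the cohomology of the simplicial scheme of pairwise neighbors of order $k$.

We extend here the comparison of [5] to every order. We define complexes $\Psi^{(\bullet)}_k$ and $\Psi^\bullet_k$ of weak and strong combinatorial forms of order $k$, which for $k=1$ are those of [5]. The weak forms live on the tuples of pairwise neighbors of order $k$. The strong ones, defined for $X/S$ smooth, live on a thickening of $\Delta^n_{X/S}$ inside the divided power envelope of the diagonal. For $k>1$ both complexes are larger than the de Rham complex, and the first is unbounded even on a curve. The question is therefore whether the restriction maps

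$$\rho_k:\Psi^{(\bullet)}_k\longrightarrow\Omega^\bullet_{X/S},\qquad \rho'_k:\Psi^{\bullet}_k\longrightarrow\Omega^\bullet_{X/S}$$

are quasi-isomorphisms. For $X/S$ smooth, we prove that *$\rho'_k$ is a quasi-isomorphism for every $k$ and over every base* (theorem 2.7), and that *$\rho_k$ is a quasi-isomorphism for every $k$ in characteristic zero* (theorem 2.3). In characteristic $p$ a threshold appears: *$\rho_k$ is surjective on cohomology sheaves if and only if*

$$2p\ \ge\ 3k+2$$

(theorem 3.5). For $k=1$ this inequality excludes exactly the prime 2.

The text is arranged as follows. The first section deals with an arbitrary $X/S$. Its main point is a Cartan formula for weak forms (proposition 1.2). The usual prism homotopy moves one point of a tuple away from another, and so does not respect the order $k$. We replace it by a sum of cones on all the vertices, in which these defects cancel in pairs. We also show that in characteristic zero the comparison holds for singular schemes when $k=2$ (theorem 1.4), and that smoothness cannot be omitted for any $k\ge3$ (proposition 1.5). The second section contains the two comparison theorems for smooth schemes. The one for weak forms only requires the inversion of the primes up to $\binom{d+k+1}{k}$, where $d$ is the relative dimension.

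The last section treats weak forms in characteristic $p$. When $2p\ge 3k+2$, we show that $\rho_k$ is bijective on cohomology in all degrees $n<2p/k$, and that it is a quasi-isomorphism if $d=1$ or $k\le2$. We have not been able to decide whether this inequality makes $\rho_k$ a quasi-isomorphism for all $d$ and $k$. For given $d$ and $k$, finitely many primes remain in doubt (remark 3.6).

## 1. Neighborhoods of higher order and Cartan's formula

**1.1** Fix an integer $k\ge1$. Our constructions are Zariski local, and we describe them for $S=\mathrm{Spec}(R)$ and $X=\mathrm{Spec}(B)$. Elements of $B^{\otimes n+1}$ are written as functions $f(x_0,\dots,x_n)$. As in [5], we set $d^{r,s}b=b(x_s)-b(x_r)$, and $J_{rs}$ is the ideal generated by these elements for $b\in B$. Let $[n]=\{0,\dots,n\}$. Any map $\pi:[m]\to[n]$, increasing or not, induces a ring homomorphism

$$(\pi_*f)(x_0,\dots,x_n)=f(x_{\pi(0)},\dots,x_{\pi(m)}),$$

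which sends $J_{rs}$ into $J_{\pi(r)\pi(s)}$. We write $\delta^i$ for the map induced by the increasing injection which omits $i$, and $\delta=\sum(-1)^i\delta^i$.

**Definition 1.1.** *The scheme $\Delta^{(n)}_k$ of infinitesimal $n$-simplices of order $k$ is the spectrum of*

$$\mathcal A^{(n)}_k=B^{\otimes n+1}\Big/\sum_{r<s}J_{rs}^{k+1}.\tag{1.1.1}$$

*A weak combinatorial $n$-form of order $k$ is a function on $\Delta_k^{(n)}$ which vanishes on each of the subschemes $x_i=x_{i+1}$. These forms constitute a complex $(\Psi_k^{(\bullet)},\delta)$ of sheaves on $X$.*

Thus $\Psi^{(\bullet)}_k$ is the normalized complex of $\mathcal A_k^{(\bullet)}$, and the two have the same cohomology.

Let $\mathcal A^n_1$ be the ring of $\Delta^n_{X/S}$, that is, the quotient of $\mathcal A_1^{(n)}$ by the elements $d^{0,r}b\,d^{0,s}b$. We use the following results of [5] (§1.10, theorem 1.16 and remark 1.17). One has $\mathcal A_1^n=\mathcal A_1^{(n)}$ when 2 is invertible. In all cases, the normalized complex of $\mathcal A^\bullet_1$ is $\Omega^\bullet_{X/S}$, and the exterior product corresponds to the cup product

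$$(f*g)(x_0,\dots,x_{m+n})=f(x_0,\dots,x_m)\,g(x_m,\dots,x_{m+n}).$$

The exact sequence of cosimplicial sheaves

$$0\longrightarrow\mathcal E^\bullet\longrightarrow\mathcal A_k^{(\bullet)}\longrightarrow\mathcal A_1^\bullet\longrightarrow0,\tag{1.1.2}$$

which defines $\mathcal E^\bullet$, therefore induces a morphism of differential graded algebras $\rho_k:\Psi_k^{(\bullet)}\to\Omega^\bullet_{X/S}$. It is a quasi-isomorphism if and only if $\mathcal E^\bullet$ is acyclic.

**1.2** Let $\xi$ be an $R$-derivation of $B$. We write $\xi_r$ for its action on the variable $x_r$, and $\mathcal L_\xi=\sum_r\xi_r$. The derivation $\mathcal L_\xi$ commutes with $\delta$. It preserves each $J_{rs}$, and hence its powers, because $\mathcal L_\xi d^{r,s}b=d^{r,s}\xi b$. For $F(y,x_0,\dots,x_n)\in B^{\otimes n+2}$, we set

$$(h_\xi F)(x_0,\dots,x_n)=\sum_{r=0}^n(\xi_rF)(x_r,x_0,\dots,x_n),\tag{1.2.1}$$

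where one differentiates before substituting $x_r$ for $y$. We set $h_\xi=0$ on $B$.

**Proposition 1.2.** *For any $X/S$ and any $k\ge1$, the maps $h_\xi$ descend to $\mathcal A_k^{(\bullet)}$ and satisfy*

$$\delta h_\xi+h_\xi\delta=\mathcal L_\xi .$$

*Proof.* For $a\in B$ and $f\in B^{\otimes n+1}$, formula (1.2.1) reads

$$h_\xi(a\otimes f)=\mathcal L_{a\xi}f.\tag{1.2.2}$$

Since $\delta(a\otimes f)=1\otimes a\otimes f-a\otimes\delta f$, we find

$$h_\xi\delta(a\otimes f)=\mathcal L_\xi(a\otimes f)-\mathcal L_{a\xi}\delta f=\mathcal L_\xi(a\otimes f)-\delta h_\xi(a\otimes f).$$

In degree zero, $h_\xi(1\otimes a-a\otimes1)=\xi a$.

It remains to check that $h_\xi$ respects the ideals in (1.1.1). For the summand attached to a pair $(x_r,x_s)$, this follows from (1.2.2), as $\mathcal L_{a\xi}$ preserves $J_{rs}^{k+1}$. Now let $F\in\mathfrak a^{k+1}$, where $\mathfrak a$ is generated by the elements $b(y)-b(x_s)$. If $r\ne s$, then $\xi_r$ kills these generators. Hence $\xi_rF\in\mathfrak a^{k+1}$, and the substitution $y=x_r$ carries it into $J_{rs}^{k+1}$. If $r=s$, then $\xi_sF\in\mathfrak a^k\subset\mathfrak a$, and the substitution $y=x_s$ kills it. □

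**1.3** Forms of order one are alternating ([5] proposition 1.12). In higher order this only remains true in cohomology. We need the following integral version of the classical comparison between ordered and alternating cochains. For $I\subset[n]$, let $\mathrm{Alt}_I=\sum\mathrm{sgn}(\sigma)\sigma_*$, where $\sigma$ runs through the permutations of $I$.

**Lemma 1.3.** *Let $[n]\mapsto M^n$ be a functor from the sets $[n]$, with arbitrary maps, to abelian groups. If $\mathrm{Alt}_I$ vanishes on $M^n$, then $H^n(M^\bullet)$ is killed by $|I|!$.*

*Proof.* The subgroup $C=\sum_{j\ge0}\delta^jM^{n-1}$ is the sum of the images of all non-surjective maps to $[n]$, so it is stable under permutations. By the normalization theorem, the projection of $M^\bullet$ onto its quotient by $\sum_{j\ge1}\mathrm{im}\,\delta^j$ is a quasi-isomorphism. The differential of this quotient is $\delta^0$. A cocycle lying in $C$ is therefore a coboundary.

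Let $f\in M^n$ be a cocycle, and let $\pi:[n+1]\to[n]$ have the successive values $0,\dots,i,i+1,i,i+2,\dots,n$. Deleting the first occurrence of $i$ gives the transposition $\sigma=(i,i+1)$, and deleting the second gives the identity. Every other deletion gives a non-surjective map. The equation $\pi_*\delta f=0$ thus yields $\sigma_*f\equiv-f \bmod C$. It follows that $|I|!\,f\equiv\mathrm{Alt}_If=0 \bmod C$. □

**Theorem 1.4.** *Let $X/S$ be any relative scheme over $\mathbb Q$. For every $j\ge1$, the restriction $\Psi^{(\bullet)}_{2j}\to\Psi^{(\bullet)}_{2j-1}$ is a quasi-isomorphism. In particular, so is $\rho_2$.*

*Proof.* The kernel of $\mathcal A^{(n)}_{2j}\to\mathcal A^{(n)}_{2j-1}$ is the sum of the images of the modules $J_{rs}^{2j}/J_{rs}^{2j+1}$. The transposition $(r,s)$ is the identity modulo $J_{rs}$ and changes the sign of each $d^{r,s}b$, so it acts trivially on this module. The kernel is therefore killed by $\mathrm{Alt}_{[n]}$, and lemma 1.3 applies. □

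The comparison for singular schemes stops at this order. The reason is the failure of the Poincaré lemma for singularities which are not quasi-homogeneous, a phenomenon which goes back to Reiffen [12].

**Proposition 1.5.** *There is a finite $\mathbb Q$-scheme on which $H^0(\rho_k)$ is not surjective for any $k\ge3$.*

*Proof.* Let $\mathfrak m=(x,y,z)$, and set

$$B=\mathbb Q[x,y,z]\big/\big((x^3-yz,\ y^3-xz,\ z^3-xy)+\mathfrak m^5\big),\qquad f=x^4+y^4+z^4-4xyz.$$

Then $df=0$ in $\Omega^1_{B/\mathbb Q}$. The sum of the coefficients of $x^4,y^4,z^4$ and $xyz$ is a linear form which vanishes on the defining ideal and takes the value $-1$ on $f$. Hence $f\ne0$ in $B$.

If $f$ were a cocycle of order $k\ge3$, it would be one of order 3, and so of order 4 by theorem 1.4. We would then have $1\otimes f-f\otimes1\in J_{01}^5$. Reducing the first factor modulo $\mathfrak m$ would give $f\in\mathfrak m^5B=0$. □

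## 2. Combinatorial forms on a smooth scheme

**2.1** From now on $X/S$ is smooth, of relative dimension $d\ge1$. Working locally, we choose étale coordinates $t_1,\dots,t_d\in B$, with dual vector fields $\partial_1,\dots,\partial_d$. We set $z_{r,j}=d^{0,r}t_j$ and $z_r=(z_{r,1},\dots,z_{r,d})$, so that $z_0=0$. For any ring $\Lambda$, let

$$Q^n_\Lambda=\Lambda[z_1,\dots,z_n]\Big/\sum_{0\le r<s\le n}(z_s-z_r)^{k+1},$$

where $(z_s-z_r)$ is the ideal generated by the $d$ components. Let $\bar Q^n_\Lambda$ be the quotient of $\Lambda[z_1,\dots,z_n]$ by all the elements

$$z_{r,i}z_{r,j},\qquad z_{r,i}z_{s,i},\qquad z_{r,i}z_{s,j}+z_{r,j}z_{s,i},\tag{2.1.1}$$

and let $E^n_\Lambda$ be the kernel of the surjection $Q^n_\Lambda\to\bar Q^n_\Lambda$. These are functors of $[n]$, for the $\Lambda$-algebra maps

$$\pi_*z_r=z_{\pi(r)}-z_{\pi(0)}.\tag{2.1.2}$$

They are graded by *weights* $w\in\mathbb N^d$, where $w_j$ is the degree in $z_{1,j},\dots,z_{n,j}$. One has $E_{\Lambda,0}=0$. By (2.1.1), $E_{\Lambda,w}=Q_{\Lambda,w}$ as soon as some $w_j\ge2$.

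Let $B$ act through the variable $x_0$. Smoothness gives $B^{\otimes2}/J_{01}^{k+1}=Q^1_B$, and hence

$$B^{\otimes n+1}\Big/\sum_rJ_{0r}^{k+1}=(Q_B^1)^{\otimes_Bn}.$$

In this ring $b(x_r)$ is the Taylor polynomial of $b$ evaluated at $z_r$, so the image of $J_{rs}$ is $(z_s-z_r)$. Moreover $d^{0,r}b\equiv\sum_j(\partial_jb)z_{r,j}$ modulo $J_{0r}^2$. We obtain identifications

$$\mathcal A_k^{(n)}=Q_B^n,\qquad\mathcal A_1^n=\bar Q_B^n,\qquad\mathcal E^n=E_B^n.\tag{2.1.3}$$

For $k\ge2$, the coefficient of $z_{1,1}\cdots z_{n,1}$ is a well-defined linear form on $Q^n_B$. It takes the value 1 on $\prod_rd^{r-1,r}t_1$, so $\Psi_k^{(n)}\neq0$ for all $n$.

**Lemma 2.1.** *If $H^n(E_B^\bullet)=0$, then $H^n(\Gamma(X,\mathcal E^\bullet))=0$.*

*Proof.* The identifications (2.1.3) respect $\delta^i$ for $i\ge1$. The map $\delta^0$ of $\mathcal A_k^{(\bullet)}$ acts on the $z_r$ by (2.1.2), but replaces a coefficient $b(x_0)$ by $b(x_1)$. The difference between these two coefficients lies in $(z_1)$. Thus $E_B^\bullet$ is the graded complex associated to the filtration of $\Gamma(X,\mathcal E^\bullet)$ by order of vanishing in the $z_{r,j}$. This filtration is finite on each term. □

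**Lemma 2.2.** *Suppose that 2 is invertible in $\Lambda$ and that $H^{n-1}(E^\bullet_\Lambda)=0$. Then $H^n(E^\bullet_{\Lambda,w})$ is killed by each of the integers $w_1,\dots,w_d$.*

*Proof.* Take $R=\Lambda$ and $B=\Lambda[t_1,\dots,t_d]$. The complex $\mathcal E^\bullet$ is then graded by multidegree, and its part of multidegree $w$ has terms

$$\mathcal E^n_w=\bigoplus_{\alpha}t^\alpha E^n_{\Lambda,w-\alpha}.$$

The derivation $\mathcal L_{t_j\partial_j}$ acts on it as multiplication by $w_j$. Since $\mathcal A_1^\bullet=\mathcal A_1^{(\bullet)}$, proposition 1.2, applied in orders $k$ and 1, shows that $h_{t_j\partial_j}$ preserves $\mathcal E_w^\bullet$. Hence $w_j$ kills $H^n(\mathcal E_w^\bullet)$.

The summands with $\alpha=0$ form a subcomplex $E^\bullet_{\Lambda,w}$. As in lemma 2.1, the quotient has a finite filtration whose graded pieces are sums of complexes $E^\bullet_{\Lambda,w-\alpha}$. Its $H^{n-1}$ vanishes, so $H^n(E^\bullet_{\Lambda,w})$ injects into $H^n(\mathcal E^\bullet_w)$. □

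**Theorem 2.3.** *Let $X/S$ be smooth of relative dimension $d$. Suppose that all primes $p\le\binom{d+k+1}{k}$ are invertible on $X$, as is the case in characteristic zero. Then*

$$\rho_k:\Psi_k^{(\bullet)}\longrightarrow\Omega^\bullet_{X/S}$$

*is a quasi-isomorphism.*

*Proof.* There are $D=\binom{d+k}{k}$ monomials of degree at most $k$ in $d$ variables. The exponents of a given variable in all of them add up to $D'=\binom{d+k}{k-1}$. By hypothesis, every positive integer up to $D+D'$ is invertible in $B$.

By lemma 2.1, it suffices to prove that $H^n(E^\bullet_{B,w})=0$ for all $n$ and all $w\ne0$. We use induction on $n$, starting from $E^0_B=0$. The module $E^n_B$ is a subquotient of $(Q_B^1)^{\otimes n}$, compatibly with the permutations of $\{1,\dots,n\}$, and $Q_B^1$ is free on our $D$ monomials.

If $n>D$, then $\mathrm{Alt}_{\{1,\dots,D+1\}}$ vanishes on $(Q_B^1)^{\otimes n}$, and lemma 1.3 applies. If $n\le D$ and some $w_j>D'$, every tensor product of monomials with weight $w$ has two equal factors. Then $\mathrm{Alt}_{\{1,\dots,n\}}$ vanishes on $E^n_{B,w}$, and lemma 1.3 applies again. In the remaining case $0<w_j\le D'$ for some $j$, and we conclude by lemma 2.2. □

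**2.2** We now construct the strong forms of order $k$, for which no prime has to be inverted. Let $\mathcal D^n$ be the inverse limit of the rings of the divided power neighborhoods of finite order of $X$ in $X^{n+1}$. Locally it is the ring of formal series $\sum b_az^{[a]}$ in the divided powers of the $z_{r,j}$, with coefficients in $B$ ([4] I §4.5). The maps $\pi_*$ extend to these rings. Each vector field $\zeta$ on $X^{n+1}/S$ extends to a continuous derivation satisfying $\zeta(f^{[a]})=f^{[a-1]}\zeta f$.

Let $\mathcal I^n_1\subset\mathcal D^n$ be the closed ideal generated, for all pairs $(r,s)$, by the products $\prod_i(d^{r,s}b_i)^{[a_i]}$ with $\sum a_i\ge2$. The generators with $r=0$ reduce $\mathcal D^n$ to $B^{\otimes n+1}/\sum J_{0s}^2$. In that quotient, $(d^{r,s}b)^{[a]}$ equals $-d^{0,r}b\,d^{0,s}b$ for $a=2$ and vanishes for $a>2$. Hence

$$\mathcal D^n/\mathcal I_1^n=\mathcal A_1^n.\tag{2.2.1}$$

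This use of divided powers at the first order is due to Schepler [13].

**Definition 2.4.** *Let $\mathcal I^n_k$ consist of those $f\in\mathcal D^n$ such that $\zeta_1\cdots\zeta_if\in\mathcal I_1^n$ for all $0\le i<k$ and all local vector fields $\zeta_1,\dots,\zeta_i$ on $X^{n+1}/S$. We set*

$$\mathcal A^n_k=\mathcal D^n/\mathcal I_k^n,\qquad\Delta_k^n=\mathrm{Spec}(\mathcal A^n_k).$$

*The normalized complex $\Psi^\bullet_k$ of $\mathcal A_k^\bullet$ is the complex of strong combinatorial forms of order $k$.*

The Leibniz rule shows that $\mathcal I_k^n$ is an ideal. The maps $\pi_*$ preserve $\mathcal I_1^\bullet$. They therefore preserve $\mathcal I_k^\bullet$, by the chain rule $(\partial_j)_s\,\pi_*=\pi_*\sum_{\pi(r)=s}(\partial_j)_r$. The definition thus makes sense, and (2.2.1) provides the restriction map $\rho'_k:\Psi^\bullet_k\to\Omega^\bullet_{X/S}$.

**2.3** These rings are best described by duality. Let $F_n$ be the free abelian group on $e_0,\dots,e_n$. It is contravariant in $[n]$, with $\pi^*e_s=\sum_{\pi(r)=s}e_r$. Set $U_n=F_n/\mathbb Z(e_0+\dots+e_n)$ and

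$$P_n=\mathrm{Sym}(U_n\otimes\mathbb Z^d)=\mathbb Z[\eta_0,\dots,\eta_n]/(\eta_0+\dots+\eta_n)=\mathbb Z[\eta_1,\dots,\eta_n],$$

where $\eta_r=(\eta_{r,1},\dots,\eta_{r,d})$. The face map $d_i$ of the simplicial ring $P_\bullet$ sets $\eta_i=0$ and renumbers the other vectors. For monomials in $z_1,\dots,z_n$ and $\eta_1,\dots,\eta_n$, we define

$$\langle z^{[a]},\eta^b\rangle=\begin{cases}1&a=b\\0&a\ne b.\end{cases}\tag{2.3.1}$$

This is the canonical duality between divided and symmetric powers, and it identifies $\mathcal D^n$ with $\mathrm{Hom}(P_n,B)$. The maps (2.1.2) are transposed to the $\pi^*$. Multiplication by $z_{r,j}$ is transposed to $\partial/\partial\eta_{r,j}$, and $\partial/\partial z_{r,j}$ to multiplication by $\eta_{r,j}$.

Let $M_{n,k}\subset P_n$ be spanned by the products $g\mu$, where $\deg g<k$ and $\mu$ is a minor of the $n\times d$ matrix $(\eta_{r,j})_{r\geq 1}$. The empty minor 1 is allowed.

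We recall the Cauchy filtration ([2] theorems III.1.4 and II.2.16). For free abelian groups $U,V$ of finite rank, $\mathrm{Sym}^m(U\otimes V)$ has a natural filtration indexed by the partitions $\lambda$ of $m$. The step of index $\lambda$ is spanned by the products of minors whose sizes form a partition lexicographically at least $\lambda$. The corresponding graded piece is the free abelian group $L_\lambda U\otimes L_\lambda V$, where the Schur functors are indexed so that $L_{(m)}=\wedge^m$.

By Laplace expansion, the part of degree $m$ of $M_{n,k}$ is the step of this filtration which comprises the partitions with

$$\lambda_1>m-k.\tag{2.3.2}$$

In particular, $M_{\bullet,k}$ is a simplicial subgroup of $P_\bullet$, and each $M_{n,k}$ is a direct summand of finite rank of $P_n$.

**Proposition 2.5.** *i) In local coordinates, $\mathcal A^n_k=\mathrm{Hom}(M_{n,k},B)$. In particular, $\Delta^n_k$ is finite and locally free over $X$, and $\Delta^1_k$ is the divided power neighborhood of order $k$ of the diagonal.*

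*ii) If $k!$ is invertible on $X$, then $\Delta_k^n$ is a closed subscheme of $\Delta_k^{(n)}$, equal to it for $n\le1$.*

*Proof.* The ring $\mathcal A^n_1=\bar Q^n_B$ is spanned by the monomials $z_{r_1,j_1}\cdots z_{r_c,j_c}$ with $r_1<\dots<r_c$ and $j_1<\dots<j_c$. A minor has degree at most one in each $\eta_r$, and is killed by the operators transposed to (2.1.1). The minors therefore define linear forms on $\mathcal A_1^n$, and they are dual to these monomials. Thus $\mathcal I_1^n$ is the annihilator of $M_{n,1}$.

The fields $\partial/\partial z_{r,j}$ and $\mathcal L_{\partial_j}$ form a commuting basis of the vector fields on $X^{n+1}$. The latter act only on the coefficients $b_a$, and so preserve $\mathcal I^n_1$. Hence $f\in\mathcal I_k^n$ if and only if its derivatives of order less than $k$ in the $z_{r,j}$ annihilate $M_{n,1}$. By transposition, this means that $f$ annihilates $M_{n,k}$. As $M_{n,k}$ is a direct summand, the formula in *i)* follows. For $n=1$, the group $M_{1,k}$ consists of all polynomials of degree at most $k$.

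Elements of $M_{n,k}$ have degree at most $k$ in each $\eta_r$. So $\mathcal A_k^n$ is spanned by the $z^{[a]}$ of degree at most $k$ in each $z_r$. When $k!$ is invertible these are multiples of ordinary monomials, and $B^{\otimes n+1}\to\mathcal A^n_k$ is surjective. Its kernel contains $J_{rs}^{k+1}$, since fewer than $k$ derivations carry this ideal into $J_{rs}^2$. For $n\le 1$ the two rings have the same monomial basis. □

**2.4** The next lemma is a form of the décalage formulas of Quillen and Illusie.

**Lemma 2.6.** *If $\lambda$ has at least two parts, the simplicial abelian group $L_\lambda U_\bullet$ is acyclic.*

*Proof.* Let $\kappa:F_n\to F_{n+1}$ send $e_r$ to $e_{r+1}$. With the convention $F_{-1}=0$, one has

$$d_0\kappa=1,\qquad d_{i+1}\kappa=\kappa d_i.\tag{2.4.1}$$

These identities make $\kappa$ a contracting homotopy. They persist after applying any functor $\Phi$ with $\Phi(0)=0$, so $\Phi(F_\bullet)$ is acyclic for every such functor.

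Let $m=|\lambda|$. For a split injection $G\to F$ of free abelian groups of finite rank, the Schur complex is a natural resolution of $L_\lambda(F/G)$ in degrees $0,\dots,m$ ([2] §V.1). Its $j$th term is a functor of the pair $(G,F)$, homogeneous of degree $m-j$ in $F$. Its $m$th term is the coSchur module of $G$, which vanishes when the number of parts of $\lambda$ exceeds the rank of $G$.

Apply this to $\mathbb Z\to F_\bullet$. The $m$th term is zero, and the others are of the form $\Phi(F_\bullet)$ with $\Phi(0)=0$. We obtain a finite resolution of $L_\lambda U_\bullet$ by acyclic simplicial groups. □

**Theorem 2.7.** *For any scheme $S$, any smooth $S$-scheme $X$ and any $k\ge1$, the map*

$$\rho'_k:\Psi_k^\bullet\longrightarrow\Omega^\bullet_{X/S}$$

*is a quasi-isomorphism of sheaves of differential graded algebras.*

*Proof.* Filter the kernel of $\mathcal A^\bullet_k\to\mathcal A_1^\bullet$ by order of vanishing in the $z_{r,j}$. By proposition 2.5 and the argument of lemma 2.1, the associated graded complex is $\mathrm{Hom}(M_{\bullet,k}/M_{\bullet,1},B)$.

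By (2.3.2), the quotient $M_{\bullet,k}/M_{\bullet,1}$ has a finite filtration with graded pieces $L_\lambda U_\bullet\otimes L_\lambda\mathbb Z^d$, where $\lambda$ has at least two parts. It is acyclic by lemma 2.6. As a complex of free abelian groups in non-negative degrees, it is then contractible, and so is its dual with values in $B$. Multiplicativity holds because $\rho'_k$ comes from a map of cosimplicial rings. □

**Remark 2.8.** When $k!$ is invertible, $\Delta_k^n$ is the subscheme of $X^{n+1}$ defined by the functions whose derivatives of order less than $k$ vanish on $\Delta^n_{X/S}$. No divided powers are then needed. This range is optimal. In characteristic $p\le k$, the function $t_1^p$ is closed, but $\delta t_1^p=z_{1,1}^p$ is nonzero on $\Delta_k^{(1)}$. The comparison therefore fails for any simplicial scheme which begins with $X$ and the ordinary $k$th neighborhood of the diagonal.

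## 3. Weak forms in characteristic $p$

In this section $S$ is an $\mathbb F_p$-scheme. We write $Q^n$ and $E^n$ for the modules of 2.1 with $\Lambda=\mathbb F_p$, so that $E^n_B=B\otimes E^n$. We also write $P_n$ for $P_n\otimes\mathbb F_p$.

**3.1** The threshold comes from the polynomial with integer coefficients

$$\beta(u,v)=\frac{(u+v)^p-u^p-v^p}{p}.$$

**Lemma 3.1.** *Let $k<p$. Then $\beta$ lies in the ideal $(u^{k+1},v^{k+1},(u+v)^{k+1})$ of $\mathbb F_p[u,v]$ if and only if $2p\ge3k+2$.*

*Proof.* Modulo $u^{k+1}$ and $v^{k+1}$, a form of degree $p$ is determined by its coefficients of $u^iv^{p-i}$ for $p-k\le i\le k$. Those of $\beta$ are $(-1)^{i-1}/i$.

Set $e=p-k-1$. The multiples of $(u+v)^{k+1}$ of degree $p$ are spanned by the forms $u^j(u+v)^{p-j}$, with $0\le j\le e$. The relevant coefficients vanish for $j=0$. For $j\ge1$ they are

$$\binom{p-j}{p-i}\equiv\binom{-j}{p-i}=(-1)^{p-i}\binom{p-i+j-1}{j-1},$$

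which is $(-1)^i$ times a polynomial in $i$ of degree exactly $j-1$. So $\beta$ lies in the ideal if and only if some polynomial $g$ of degree less than $e$ satisfies $g(i)=1/i$ for $p-k\le i\le k$.

If $2k-p+1\le e$, such a $g$ exists by interpolation. Otherwise it does not, since the nonzero polynomial $Tg(T)-1$ has at most $e$ roots. Finally, $2k-p+1\le e$ is equivalent to $2p\ge3k+2$. □

**3.2** Until 3.5 we assume that $2p\ge3k+2$, so that $p$ is odd and $k<p$. For $f\in P_n$ and $r\ne s$, let $\deg_{rs}f$ be the total degree in $\tau=(\tau_1,\dots,\tau_d)$ of

$$f(\eta_0,\dots,\eta_r+\tau,\dots,\eta_s-\tau,\dots,\eta_n).\tag{3.2.1}$$

Let $K_n\subset P_n$ be defined by the conditions $\deg_{rs}f\le k$ for all $r\ne s$. With the convention $\deg_{rr}=0$, one has

$$\deg_{rs}\pi^*f\le\deg_{\pi(r)\pi(s)}f,\tag{3.2.2}$$

so $K_\bullet$ is a simplicial subspace. It is graded by weights.

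**Lemma 3.2.** *The pairing (2.3.1) identifies $K_\bullet$ with the dual of $Q^\bullet$.*

*Proof.* In the coordinates $\eta_1,\dots,\eta_n$, the number $\deg_{r0}f$ is the degree of $f$ in $\eta_r$. Since $k<p$, the polynomials of degree at most $k$ in each $\eta_r$ form the dual of $(Q^1)^{\otimes n}$. Write $\partial_{r,j}=\partial/\partial\eta_{r,j}$. Such a polynomial $f$ belongs to the dual of $Q^n$ if and only if

$$\prod_j(\partial_{r,j}-\partial_{s,j})^{\alpha_j}f=0\qquad(|\alpha|=k+1,\ \ 1\le r<s\le n).\tag{3.2.3}$$

This holds for $f\in K_n$.

Conversely, assume (3.2.3) and fix $r,s$. The coefficient of $\tau^\alpha$ in (3.2.1) is $\prod_jD_j^{[\alpha_j]}f$, where $D_j^{[a]}$ is the $a$th divided power of $\partial_{r,j}-\partial_{s,j}$. If $|\alpha|>k$ and all $\alpha_j<p$, it vanishes by (3.2.3). As $f$ has degree less than $p$ in each variable, Taylor's formula gives

$$D_j^{[p]}f=\frac1{(p-1)!}\,\beta(\partial_{r,j},-\partial_{s,j})f,$$

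and this is zero by lemma 3.1. For $p\le a<2p$ one has $D_j^{[a]}=D_j^{[a-p]}D_j^{[p]}$. For $a\ge2p$ one has $D_j^{[a]}f=0$ for reasons of degree. The coefficient therefore also vanishes when some $\alpha_j\ge p$, and $\deg_{rs}f\le k$. □

**3.3** Suppose first that $d=1$. We call an exponent $a=(a_0,\dots,a_n)$, or the monomial $\eta^a$, *reduced* if there are indices $r<s$ with $a_r=\max a$ and $a_s\ge a_r-1$. Set $\nu(a)=\max_{r\ne s}(a_r+a_s)$. For reduced $a$, one has $\max a=\lceil\nu(a)/2\rceil$.

That $K_n$ is spanned by monomials is an instance of the description of symbolic powers of star configurations by Geramita, Harbourne and Migliore ([7] §3). We need a basis which is compatible with the face maps.

**Proposition 3.3.** *Let $d=1$ and $m\ge2$. The reduced monomials of degree $m$ with $\nu(a)\le k$ form a basis of $K_{n,m}$, and $K_{\bullet,m}$ is acyclic.*

*Proof.* Let $a$ be an exponent of degree $m$ which is not reduced. Its maximum is attained at a single index $r$, and in $P_n$

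$$\eta^a=-\sum_{s\ne r}\eta^{a-e_r+e_s}.$$

If $a_s=a_r-1$, then $s<r$ and the corresponding term is reduced. Otherwise $a_s\le a_r-2$, and the sum of the squares of the exponents has decreased. By induction, the reduced monomials span the part of degree $m$ of $P_n$.

Let $f=\sum c_b\eta^b$ be a non-trivial combination of reduced monomials. Choose $a$ with $c_a\ne0$ and $l=\nu(a)$ maximal. For any $r\ne s$, the expression (3.2.1) has degree at most $l$, and its coefficient of $\tau^l$ is

$$\sum_{b_r+b_s=l}(-1)^{b_s}c_b\prod_{i\ne r,s}\eta_i^{b_i}.\tag{3.3.1}$$

The $\eta_i$ with $i\ne r,s$ are algebraically independent, and all exponents occurring in $f$ are at most $\mu=\lceil l/2\rceil$.

If $l=2\mu$, choose $r,s$ with $a_r=a_s=\mu$. No other $b$ then contributes the same monomial as $a$ to (3.3.1). If $l=2\mu-1$, let $r$ be the unique index with $a_r=\mu$, and let $s>r$ be the last index with $a_s=\mu-1$. The only other exponent which could contribute the same monomial is obtained by exchanging $a_r$ and $a_s$, and it is not reduced. In both cases (3.3.1) is nonzero. Hence $f\ne0$ and $\max_{r,s}\deg_{rs}f=l$. This proves the first assertion.

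For $m\ge2$, inserting or deleting a zero entry does not affect whether an exponent is reduced, nor the value of $\nu$ on a reduced exponent. The linear map $\kappa(\eta^a)=\eta^{(0,a)}$, defined on our basis, therefore sends $K_{n,m}$ to $K_{n+1,m}$ and satisfies (2.4.1). □

**3.4** For $k=2$, this contraction can be adapted to any dimension.

**Proposition 3.4.** *Let $k=2$, and let $w$ be a weight with some $w_j\ge2$. Then $K_{\bullet,w}$ is acyclic.*

*Proof.* We may suppose that $m=w_1\ge2$. Write $\eta_r=(u_r,y_r)$, with $u_r=\eta_{r,1}$. By proposition 3.3, applied to the variables $u_r$, each $f\in K_{n,w}$ has a unique expansion

$$f=\sum_{A\subset[n],\ |A|=m}u^A\,q_A(y),\qquad u^A=\prod_{a\in A}u_a .$$

For any expression of this form, replacing $u_r,u_s$ by $u_r+\tau_1,u_s-\tau_1$ gives

$$f+\tau_1\Big(\sum_{A'}u^{A'}(q_{A'\cup r}-q_{A'\cup s})+(u_s-u_r)g\Big)-\tau_1^2g,\qquad g=\sum_{A''}u^{A''}q_{A''\cup\{r,s\}}.$$

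Here $A'$ and $A''$ avoid $r$ and $s$, and have $m-1$ and $m-2$ elements. It follows that $\deg_{rs}f\le2$ if and only if the following three conditions hold:

(a) $\deg_{rs}q_A\le2$ for all $A$;

(b) $\deg_{rs}(q_{A'\cup r}-q_{A'\cup s})\le1$ for all $A'$;

(c) $\deg_{rs}q_A\le0$ whenever $r,s\in A$.

Identify $[n+1]$ with $\{*\}\sqcup[n]$, the new vertex being placed first. Choose $a\in A$, and let $q_A^+$ be obtained from $q_A$ by substituting $y_a+y_*$ for $y_a$. By (c), the result is independent of $a$. Set

$$\kappa f=\sum_{A\subset[n]}u^Aq_A^+ .$$

We check the three conditions for $\kappa f$ by means of (3.2.2). For a pair $r,s\in[n]$, conditions (a) and (c) are inherited from $f$. So is (b), since $A'$ is non-empty and the same $a\in A'$ may be used in both terms. For a pair $(*,s)$, condition (a) is again inherited, and (c) is trivial since the coefficients indexed by sets containing $*$ are zero. Condition (b) concerns only $q^+_{A'\cup s}$, and the choice $a=s$ shows that $\deg_{*s}q^+_{A'\cup s}\le0$.

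Thus $\kappa f\in K_{n+1,w}$. Setting $\eta_*=0$ gives back $f$. Setting $\eta_i=0$ for $i\in[n]$ kills the terms with $i\in A$, and commutes with the substitution in the others. These are the identities (2.4.1). □

**3.5** We now drop the assumption made in 3.2.

**Theorem 3.5.** *Let $X$ be a non-empty smooth scheme of relative dimension $d\ge1$ over an $\mathbb F_p$-scheme $S$. The following conditions are equivalent:*

*i) $2p\ge3k+2$;*

*ii) the map of cohomology sheaves $\mathcal H^n(\rho_k)$ is surjective for $n=0,1$;*

*iii) the map $\mathcal H^n(\rho_k)$ is surjective for all $n$, and bijective for $n<2p/k$.*

*If $d=1$ or $k\le2$, they hold if and only if $\rho_k$ is a quasi-isomorphism.*

*Proof.* Assume *i)*. Suppose that $E^\bullet$ is not acyclic. Let $n$ be the least degree in which it has cohomology, and let $w$ be a weight of $H^n(E^\bullet)$. Then $w\ne0$, and by lemma 2.2 all the $w_j$ are divisible by $p$. In particular $E^\bullet_w=Q^\bullet_w$, which is dual to $K_{\bullet,w}$ by lemma 3.2.

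If only one $w_j$ were nonzero, this complex would be acyclic by proposition 3.3. Hence $d\ge2$ and $|w|\ge2p$. As $Q^n$ vanishes in degrees greater than $kn$, we obtain $kn\ge2p$. Furthermore $k\ne2$ by proposition 3.4, and $k\ne1$ since in that case $E^\bullet=0$.

By lemma 2.1, $\mathcal H^n(\mathcal E^\bullet)$ therefore vanishes for $n<2p/k$, and for all $n$ if $d=1$ or $k\le2$. In these degrees $\mathcal H^n(\rho_k)$ is injective, by (1.1.2). They include all $n\le3$, so $\mathcal H^0(\rho_k)$ and $\mathcal H^1(\rho_k)$ are also surjective. By the Cartier isomorphism ([10] theorem 7.2), the sheaf of algebras $\mathcal H^*(\Omega^\bullet_{X/S})$ is generated in degrees 0 and 1. Since $\rho_k$ is multiplicative, $\mathcal H^n(\rho_k)$ is surjective for all $n$. This proves *iii)*, and shows that $\rho_k$ is a quasi-isomorphism if $d=1$ or $k\le2$.

It remains to deduce *i)* from *ii)*. Surjectivity in degree 0 forces $k<p$, by remark 2.8. Work locally, and put $t=t_1$, $u=d^{0,1}t$ and $v=d^{1,2}t$. The form

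$$\phi(x_0,x_1)=\beta\big(t(x_0),\,t(x_1)-t(x_0)\big)$$

satisfies

$$\rho_k\phi=t^{p-1}dt,\qquad\delta\phi=\beta(u,v).$$

The second identity may be checked on the affine line over $\mathbb Z$, where $p\phi=\delta(t^p)-u^p$.

Exact forms lift to coboundaries. After shrinking $X$, condition *ii)* thus provides a cocycle $\phi'$ with $\rho_k\phi'=t^{p-1}dt$. Then $\psi=\phi-\phi'$ lies in $J_{01}^2/J_{01}^{k+1}$, and $\delta\psi=\beta(u,v)$.

Suppose that $\psi\ne0$, and let $\psi_m\in B[z_1]$ be its homogeneous part of lowest degree, so that $2\le m\le k<p$. The ring $Q^2_B$ has no relations in degree $m$. The part of degree $m$ of $\delta\psi=\beta(u,v)$ is therefore the polynomial identity

$$\psi_m(z_2)=\psi_m(z_1)+\psi_m(z_2-z_1).$$

Differentiating in $z_2$ and setting $z_2=z_1$, we see that all partial derivatives of $\psi_m$ vanish. Euler's formula gives $m\psi_m=0$, a contradiction.

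Hence $\psi=0$, and $\beta(u,v)=0$ in $Q_B^2$. The part of weight $(p,0,\dots,0)$ of this ring is the part of degree $p$ of $B[u,v]/(u^{k+1},v^{k+1},(u+v)^{k+1})$. Lemma 3.1 now yields *i)*. □

**Remark 3.6.** *i)* For smooth schemes of characteristic $p$, theorems 2.3 and 3.5 decide whether $\rho_k$ is a quasi-isomorphism except when

$$d\ge2,\qquad k\ge3,\qquad\frac{3k+2}{2}\le p\le\binom{d+k+1}{k}.$$

In that range, what is left open is the injectivity of $\mathcal H^n(\rho_k)$ for $n\ge2p/k$. By the preceding proof, the first cohomology of $E^\bullet$ could only occur in weights divisible by $p$ and having at least two nonzero entries.

*ii)* For $k=2r$, the threshold reads $r<p/3$. This is also the range in which the complex of subsets of diameter at most $r$ in the cycle $\mathbb Z/p$ is homotopy equivalent to a circle, by a theorem of Adamaszek [1]. Theorem 3.5 for curves may be regarded as an infinitesimal counterpart of that result, with $\alpha_p$ in the place of $\mathbb Z/p$.
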